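\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\qa}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\begin{document}
\begin{center}
{\sc\Large the surface pressure of long-range spin glasses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine the first correction to the quenched pressure, at every temperature, for spin glasses on $\Z^d$ whose pair variances decay like $|x|^{-d-s}$. It is asymptotic to $-(1-q)/4$ times the total variance of the bonds leaving the volume, where $q$ is the mean square overlap. We treat $0<s<1$ in every dimension for a wide class of symmetric couplings, and $s=1$, $d\ge2$, for Gaussian couplings. For $s<1$ we also obtain the thermodynamic limit of the mean square overlap and, in the Gaussian case, of the law of the absolute overlap. Finally we answer in the negative a question of Contucci and Lebowitz on biased couplings.
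\end{abstract}

\section{Introduction}

In a ferromagnet the first GKS inequality bounds the surface pressure, and the second shows that it has a limit. Contucci and Lebowitz \cite{CL} proved an analogue of the first inequality for spin glasses with symmetric couplings. Extending the Gaussian results of \cite{CG}, they deduced that the correction $T_\Lambda=P_\Lambda-p|\Lambda|$ to the quenched pressure is non-positive and, for finite range, at most of surface size. The analogue of the second inequality that they proposed is false \cite{CUV}, although weaker forms hold \cite{OO}. Limits of surface terms have since been obtained on the Nishimori line \cite{CMN}, under mixing conditions \cite{CWZ}, and at fixed thickness \cite{WZC}.

Here we replace the bounds on $T_\Lambda$ by an exact asymptotic formula for power-law spin glasses, a class that includes the chain of \cite{KAS}. If $\lambda_{xy}^2$ is the variance of the interaction between $x$ and $y$, we prove in Theorems \ref{surface} and \ref{marginal} that
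\begin{equation}\label{main}
T_\Lambda=-\Big(\frac{1-q}{4}+o(1)\Big)S_\Lambda,
\qquad S_\Lambda=\sum_{x\in\Lambda,\,y\notin\Lambda}\lambda_{xy}^2 .
\end{equation}
Nothing is assumed about the temperature or the Gibbs states. This matters because phase transitions and replica symmetry breaking have recently been reported for such chains \cite{A1,A2}. The nearest-neighbor model is not covered.

We borrow two tools. The first is Panchenko's synchronization theorem \cite{Pa}. The second is the log-concavity of Gaussian disorder conditioned on a Gibbs sample, combined with gauge symmetry and the Brascamp--Lieb inequality; see \cite{ALMP,MMP} and the works cited there. This gives Ghirlanda--Guerra identities without averaging over parameters in \cite{ALMP}. It is combined with vertex transitivity in \cite{MMP}, and applied to long-range chains, including comparisons between a window and the whole system, in \cite{A1,A2}. We use these tools to show that, on the scale $S_\Lambda$, the pressure is an affine function of the variances of the long bonds. That fact takes the place of the missing second inequality.

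\section{Definitions and Results}

A \emph{system} consists of finitely many Ising spins and a finite list of terms $a$, with energy
\[
U(\sigma)=-\sum_a\lambda_aJ_a\sigma_{X_a},\qquad \sigma_X=\prod_{x\in X}\sigma_x .
\]
Different terms may carry the same set. The strengths $\lambda_a\ge0$ include the inverse temperature. The couplings $J_a$ are independent, symmetric and of unit variance. In this section they are also unimodal: apart from a possible atom at $0$, each has a density that is non-increasing in $|J_a|$.

Let $\omega$ be the Gibbs state, $\omega_X=\omega(\sigma_X)$, $P=\Av\log Z$ and $\rho_a=\partial P/\partial\lambda_a$, where $\Av$ averages over the couplings. The bracket $\qa{\cdot}$ averages over the couplings and over independent samples $\sigma^1,\sigma^2,\dots$ from $\omega$, and $\Var$ is the corresponding variance. With $\tau_x=\sigma^1_x\sigma^2_x$, put
\[
g(X)=\Av\omega_X^2=\qa{\tau_X},\qquad g(x,y)=\qa{\tau_x\tau_y},\qquad
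R_B=\frac1{|B|}\sum_{x\in B}\tau_x .
\]

The \emph{model} has one term for each finite non-empty $X\subset\Z^d$, identically distributed couplings, and translation invariant strengths. For some $b>0$ the pair strengths satisfy
\[
\lambda_{xy}^2=(b+o(1))\,|x-y|^{-d-s}\qquad(|x-y|\to\infty).
\]
All other non-zero terms have bounded diameter, so random fields and finite-range many-spin terms are allowed. We consider two cases:
\begin{itemize}
\item[(A)] $0<s<1$, and either $s<d/2$ or the couplings have a log-concave density;
\item[(B)] $s=1$, $d\ge2$, and the couplings are Gaussian.
\end{itemize}
For $d\ge2$, case (A) covers every symmetric unimodal law of unit variance.

The pressure with free boundary conditions is $P_\Lambda$, and $p=\lim P_\Lambda/|\Lambda|$ along cubes \cite{CL,CS}. In the periodic system on $(\Z/L\Z)^d$, of pressure $P_L^{\rm per}$, the pair $\{x,y\}$ has variance $\sum_{n\in\Z^d}\lambda^2_{x,y+nL}$. We write $v_r=\sum_{|z|>r}\lambda_{0z}^2$.

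For $r<N/2$, let $\mathbb T(N,r)$ be the torus of side $N$ carrying the terms of the model of diameter at most $r$. Choose a sequence of tori $\mathbb T(N,N/3)$, the \emph{reference tori}, along which the law of $\tau$ converges. The limit is translation invariant, and we call its correlations $g_\infty(X)$. By the mean ergodic theorem, its averages over large cubes converge in mean square to a random variable $R_\infty$. We define
\[
q=\mathbb E R_\infty^2 .
\]
The theorems below show that $q$ does not depend on the sequence chosen.

We shall modify the model in a cube $Q$ by changing the strengths from $\lambda$ to $\lambda'$ and by adding new terms. New terms have $\lambda=0$, and terms that leave $Q$ have $\lambda'=0$. The \emph{defect} of the resulting system on $Q$ is
\[
E=\sum_{a:\,X_a\cap Q\neq\emptyset}|X_a|\,|\lambda_a'^2-\lambda_a^2| .
\]
A torus is regarded as a cube whose wrap-around terms are new.

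\begin{lemma}\label{weak}
We have $0\le\rho_a\le\lambda_a$, and therefore
\begin{equation}\label{lip}
|P(\lambda)-P(\lambda')|\le\frac12\sum_a|\lambda_a^2-\lambda_a'^2| .
\end{equation}
Fix the law of $J_a$ and let $\lambda_a\to0$. Then, uniformly in the rest of the system,
\begin{equation}\label{rho}
\rho_a=\lambda_a\big(1-g(X_a)+o(1)\big),
\end{equation}
and replacing $J_a$ by a Gaussian changes $P$ by $o(\lambda_a^2)$. For Gaussian $J_a$, (\ref{rho}) holds without error term at every strength.
\end{lemma}

\noindent{\bf Remark} The inequality $\rho_a\ge0$ is that of \cite{CL}. The upper bound implies $q<1$. Indeed, the local field $h_x$ on $\sigma_x$ satisfies $\qa{h_x\tanh h_x}=\sum_{X\ni x}\lambda_X\rho_X\le\sum_{X\ni x}\lambda_X^2$. Hence $1-g(x,y)\ge\qa{\cosh^{-2}h_x}\ge c>0$ for $y\ne x$.

\begin{proof}
We have $\rho_a=0$ at $\lambda_a=0$, and $\partial\rho_a/\partial\lambda_a=\Av J_a^2(1-\omega_{X_a}^2)\in[0,1]$. Let $\mu$ be the value of $\omega_{X_a}$ at $\lambda_a=0$. It is independent of $J_a$, and $|\omega_{X_a}-\mu|\le\lambda_a|J_a|$. Thus $g(X_a)=\Av\mu^2+O(\lambda_a)$ and
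\[
\partial\rho_a/\partial\lambda_a=1-\Av\mu^2+O\big(\Av J_a^2\min(1,\lambda_a|J_a|)\big).
\]
Integrating once gives (\ref{rho}), and integrating twice gives the replacement bound. The Gaussian identity is integration by parts.
\end{proof}

\begin{lemma}\label{fluct}
Let the vector $\xi$ be supported on the Gaussian terms. Put $K_a=J_a\sigma_{X_a}$ and $H=\sum_a\xi_aK_a$, and let $W=\sum\lambda_a^2$, summed over the non-Gaussian terms. Then
\begin{equation}\label{hess}
0\le\frac{d^2}{dt^2}P(\lambda+t\xi)\le|\xi|^2,\qquad
\Var H\le(1+4\sqrt W)\,|\xi|^2 .
\end{equation}
If all couplings are log-concave, then $\Var H\le|\xi|^2$. If all are Gaussian, then for Lipschitz $F$, with Euclidean norms,
\begin{equation}\label{transport}
|\qa{F(K)}_\lambda-\qa{F(K)}_{\lambda'}|\le\operatorname{Lip}(F)\,|\lambda-\lambda'| .
\end{equation}
\end{lemma}

\noindent{\bf Remark} For Gaussian disorder the variance bound is the one used in \cite{ALMP}, where $P$ is also shown to be concave in the variances.

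\begin{proof}
Suppose first that the couplings have log-concave densities $f_a$. By gauge invariance, $(K,\sigma)$ has density
\begin{equation}\label{density}
\prod_af_a(K_a)\,\exp\Big(\sum_a\lambda_aK_a-\log Z(K)\Big).
\end{equation}
So $\sigma$ is uniform and independent of $K$. Since $\log Z$ is convex, Pr\'ekopa's theorem shows that the marginal density of the Gaussian coordinates is $e^{-|k|^2/2}$ times a log-concave function. The Brascamp--Lieb inequality \cite{BL} gives $\Var F\le\operatorname{Lip}(F)^2$ for functions of those coordinates. In particular
\[
\frac{d^2P}{dt^2}=\qa{(H-\omega(H))^2}\le\Var H\le|\xi|^2 .
\]
The logarithmic derivative of (\ref{density}) along $\lambda+t\xi$ is $H-\omega(H)$. The Cauchy--Schwarz inequality now gives (\ref{transport}).

In general, Khinchine's representation writes each non-Gaussian coupling as $\Theta_aU_a$, with independent factors, $U_a$ uniform on $[-1,1]$ and $\Av\Theta_a^2=3$. The argument above applies conditionally on $\Theta$. Thus $\Var(H\mid\Theta)\le|\xi|^2$, and $\phi(t)=\Av(\log Z(\lambda+t\xi)\mid\Theta)$ satisfies $0\le\phi''\le|\xi|^2$.

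Changing $\Theta_a$ to $\Theta_a'$ changes $\phi(t)$ by at most $\lambda_a|\Theta_a-\Theta_a'|/2$, so the Efron--Stein inequality gives $\Var\phi(t)\le W$. The conditional mean of $H$ is $\phi'(0)$. Comparison with $(\phi(t)-\phi(0))/t$ bounds its standard deviation by $t|\xi|^2/2+2\sqrt W/t$. Minimizing over $t>0$ proves (\ref{hess}).
\end{proof}

The next lemma fixes the mean square overlap of blocks that are large, but small compared with the system.

\begin{lemma}\label{norm}
Consider a sequence of systems of defect $E$. In each, let $\mathcal B$ be a family of disjoint cubes of side $\ell\to\infty$ and total volume $V$, inside which the pair terms of the model are unchanged. Then, with $C$ depending only on the model,
\[
\limsup\frac1{|\mathcal B|}\sum_{B\in\mathcal B}|\qa{R_B^2}-q|
\le C\limsup\big(E\ell^s/V\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $\theta,t\in(0,1]$. Let $F$ consist of the pairs of length at least $\theta\ell$ contained in a cube of $\mathcal B$. For large $\ell$ and $e\in F$ we have $\kappa\le\lambda_e^2\le C_\theta\kappa$, where $\kappa=c\ell^{-d-s}$ and $c$ does not depend on $\theta$. Given signs $a_B$, put $\xi_e=a_B\kappa/\lambda_e$ for $e\in F$ contained in $B$, and $\xi=0$ elsewhere. Then
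\[
|\xi_e|\le\lambda_e,\qquad|\xi|^2\le A:=\kappa\ell^dV=cV\ell^{-s}.
\]
Let $P_1(t)$ and $P_2(t)$ be the pressures obtained by adding $t\xi$ to the strengths of the given system and of a large reference torus. By Lemma \ref{weak}, making the couplings in $F$ Gaussian changes them by $o(A)$. Convexity and (\ref{hess}) therefore give
\[
0\le P_i(t)-P_i(0)-tP_i'(0)\le P_i(t)+P_i(-t)-2P_i(0)\le(t^2+o(1))A .
\]
By (\ref{lip}), both increments $P_i(t)-P_i(0)$ are within $E$ of the same increment for the free system in $Q$. Hence
\[
|P_1'(0)-P_2'(0)|\le2E/t+(t+o(1))A .
\]
On the other hand, (\ref{rho}) gives
\[
P_i'(0)=\frac{A}{2|\mathcal B|}\sum_Ba_B\big(1-\qa{R_B^2}_i\big)+\big(O(\theta^d)+o(1)\big)A .
\]
In the limit of the reference tori, $\qa{R_B^2}_2=q+o(1)$. Take $a_B$ to be the sign of $\qa{R_B^2}_1-q$, let $\theta\to0$, and optimize over $t$.
\end{proof}

To compare different blocks we use the perturbation of \cite{Pa}. Given non-empty sets $B_1,\dots,B_m$, let $h_{w,k}$ be independent centered Gaussian fields with covariances
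\[
C_{w,k}=\Big(\frac1m\sum_iw_iR_{B_i}\Big)^k,\qquad w\in(\mathbb Q\cap[0,1])^m,\quad k\ge1 .
\]
Fix constants $c_{w,k}>0$, invariant under permutations of the coordinates of $w$, with $\sum k\,c_{w,k}^2\le1$. Add to $-U$ the field
\begin{equation}\label{pert}
\gamma\sum_{w,k}c_{w,k}h_{w,k}(\sigma).
\end{equation}
Each $C_{w,k}$ is a combination of products $\tau_X$ with $|X|\le k$, whose coefficients are non-negative and sum to at most $1$. So (\ref{pert}) is a sum of independent Gaussian terms. It changes both the pressure and the defect by at most $\gamma^2$.

\begin{lemma}\label{sync}
Fix $m$ and consider a sequence of systems containing (\ref{pert}). Assume that $\gamma^2/(1+\sqrt W)\to\infty$, or that all couplings are log-concave and $\gamma\to\infty$. If the variables $|R_{B_i}|$ converge in law to a common limit, then $\qa{(R_{B_i}-R_{B_j})^2}\to0$.
\end{lemma}

\begin{proof}
Let $f$ be a continuous function of the overlaps of $n\ge2$ replicas. Write $C^{l,l'}$ for $C_{w,k}$ evaluated on replicas $l,l'$. Integration by parts shows that the covariance of $f$ and $h_{w,k}(\sigma^1)$ is $\gamma c_{w,k}$ times
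\begin{equation}\label{gg}
\qa f\qa{C^{1,2}}+\sum_{l=2}^n\qa{fC^{1,l}}-n\qa{fC^{1,n+1}} .
\end{equation}
Lemma \ref{fluct}, applied to $H=h_{w,k}$, shows that (\ref{gg}) tends to zero.

Theorems 3 and 4 of \cite{Pa} state the following. If (\ref{gg}) vanishes for a limit in law of the overlap arrays, for all $f,n,w,k$, then the limits of $R_{B_1},\dots,R_{B_m}$ are non-negative, non-decreasing functions of their average. (In \cite{Pa} the sets partition the sites, but the proof uses only that the arrays are exchangeable and non-negative definite.) Two non-decreasing functions of one random variable that have the same law are almost surely equal. Apply this along subsequences.
\end{proof}

Call $\Omega\subset\mathbb R^d$ \emph{regular} if it is bounded, has non-empty interior, and the $t$-neighborhood of $\partial\Omega$ has volume $O(t)$ as $t\to0$. Put $\Omega_L=L\Omega\cap\Z^d$. At most $CL^{d-1}\min(|z|,L)$ sites $x\in\Omega_L$ have $x+z\notin\Omega_L$. So, for $s<1$ and $r\ge1$, the terms of diameter at most $r$ that cross the boundary of $\Omega_L$ have total variance at most
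\begin{equation}\label{cut}
CL^{d-1}\min(r,L)^{1-s}.
\end{equation}

A sequence of symmetric arrays $u_{xy}\ge0$ with zero diagonal is \emph{macroscopic} if the step functions $L^{d+s}u_{\lfloor Lx\rfloor,\lfloor Ly\rfloor}$, extended by zero, are uniformly bounded and converge in $L^1$. Let $P_L(\Omega,\eps,u)$ be the pressure in $\Omega_L$ when we keep the terms of the model of diameter at most $\eps L$ and add Gaussian pair terms of variances $u_{xy}$.

\begin{theorem}\label{affine}
In case (A), for every regular $\Omega$, every $\eps>0$ and every macroscopic $u$,
\[
P_L(\Omega,\eps,u)-P_L(\Omega,\eps,0)=\frac{1-q}4\sum_{x,y}u_{xy}+o(L^{d-s}).
\]
\end{theorem}

\begin{proof}
We first prove the statement on $\mathbb T(N,\eps L)$. Here $N/L$ tends to a constant larger than $2\eps$, and each power of $2$ divides $N$ for large $L$. Put
\[
\Delta(u)=P(u)-P(0)-\frac{1-q}4\sum_{x,y}u_{xy} .
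\]
Along the segment from $u$ to $u'$, the derivative of $\Delta$ is
\begin{equation}\label{der}
\frac14\sum_{x,y}(u'_{xy}-u_{xy})\big(q-g(x,y)\big).
\end{equation}
Divide the torus into $n^d$ equal cubes, where $n$ is a power of $2$ so large that their diameter is below $\eps L$. The systems on the segment have defect $O(N^{d-s})$. Lemma \ref{norm} gives, uniformly on the segment,
\begin{equation}\label{blocks}
n^{-d}\sum_B|\qa{R_B^2}-q|\le Cn^{-s/2}+o(1),
\end{equation}
with $C$ independent of $n$.

Suppose that $u\le u'$ are macroscopic. In (\ref{der}), replace $u'-u$ by its averages over products of cubes. The error, divided by $L^{d-s}$, vanishes when $L\to\infty$ and then $n\to\infty$. Since $2\qa{R_BR_{B'}}\le\qa{R_B^2}+\qa{R_{B'}^2}$, (\ref{blocks}) yields
\begin{equation}\label{mono}
\Delta(u')\ge\Delta(u)-o(L^{d-s}).
\end{equation}

Next let $\bar u_{xy}=ML^{-d-s}$ for all $x\neq y$, and consider the segment from $0$ to $\bar u$. Add (\ref{pert}) for the $n^d$ cubes, with $\gamma^2=L^\theta$ and $0<\theta<d-s$. If the couplings are not log-concave, take also $\theta>d/2$. Case (A) permits this, and it suffices for Lemma \ref{sync} because $W=O(L^d)$. The pressure changes by $o(L^{d-s})$, and (\ref{blocks}) still holds.

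The perturbed system is invariant in law under the translations that permute the cubes, so all the $R_B$ have the same law. Lemma \ref{sync}, applied along subsequences, gives $\qa{(R_B-R_{B'})^2}\to0$ uniformly on the segment. By (\ref{blocks}), the overlap $R$ of the whole torus then satisfies $|\qa{R^2}-q|\le Cn^{-s/2}+o(1)$. But (\ref{der}) now equals
\[
\tfrac14ML^{-d-s}N^{2d}\big(q-\qa{R^2}+o(1)\big).
\]
Since $n$ is arbitrary, $\Delta(\bar u)=o(L^{d-s})$. Every macroscopic $u$ lies between $0$ and some $\bar u$, so (\ref{mono}) gives $\Delta(u)=o(L^{d-s})$.

We turn to $\Omega$. For $\eps'<\eps$, let $u^0_{xy}=\lambda_{xy}^2$ on the pairs of $\Omega_L$ with $\eps'L<|x-y|\le\eps L$, and $u^0=0$ elsewhere. By Lemma \ref{weak},
\[
P_L(\Omega,\eps,u)=P_L(\Omega,\eps',u^0+u)+o(L^{d-s}).
\]
Embed $\Omega_L$ isometrically in a torus $\mathbb T(N,\eps'L)$ as above. By (\ref{lip}) and (\ref{cut}), detaching it changes the pressure by $O(\eps'^{1-s}L^{d-s})$. The pressure of the complement does not depend on $u$. Apply the torus result to $u^0+u$ and to $u^0$, subtract, and let $\eps'\to0$.
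\end{proof}

The periodic system reduces to the same setting. Take $\Omega=[0,1)^d$ and $\eps<1/4$, and let $u^{\rm per}$ consist of the periodic variances of the pairs at torus distance above $\eps L$. Among the remaining terms, those that wrap around have total variance $O(\eps^{1-s}L^{d-s})$, and distant images contribute $O(\eps^dL^{d-s})$. Hence
\begin{equation}\label{per}
P_L^{\rm per}=P_L(\Omega,\eps,u^{\rm per})+\big(O(\eps^{1-s})+o(1)\big)L^{d-s}.
\end{equation}

\begin{corollary}\label{overlap}
In case (A), let $D,D'\subset\Omega$ be regular sets. With free boundary conditions in $\Omega_L$,
\[
\lim_{L\to\infty}\qa{R_{D_L}R_{D'_L}}=q .
\]
The same holds in the periodic system, with $\Omega=[0,1)^d$.
\end{corollary}

\noindent{\bf Remark} In particular, the mean square overlap of the whole volume converges, and any two macroscopic regions have asymptotically the same overlap. The statement concerns the unperturbed model. Convergence of overlap expectations with the volume would have followed from the second inequality of \cite{CL}.

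\begin{proof}
Fix $\delta>0$. For a pair $e$ longer than $\delta L$, let $\psi_e$ count the orderings of $e$ that belong to $D_L\times D_L'$. Put $\psi_e=0$ otherwise, and $\xi_e=L^{-d-s}\psi_e/\lambda_e$ where $\psi_e\neq0$. For small $t$ of either sign, Lemma \ref{weak} and Theorem \ref{affine} give
\[
P(\lambda+t\xi)-P(\lambda)=t(1-q)L^{-d-s}\sum_e\psi_e+\big(O(t^2)+o(1)\big)L^{d-s}.
\]
In the periodic case we use torus distances, apply (\ref{per}) with the modified strengths, and let $\eps\to0$. By convexity, the derivative at $t=0$ is $(1-q)L^{-d-s}\sum_e\psi_e+o(L^{d-s})$. Comparison with (\ref{rho}) gives $\sum_e\psi_e(g(e)-q)=o(L^{2d})$. Now let $\delta\to0$.
\end{proof}

\begin{theorem}\label{surface}
In case (A), formula (\ref{main}) holds for $\Lambda=\Omega_L$ and every regular $\Omega$. That is,
\[
\lim_{L\to\infty}\frac{P_{\Omega_L}-p|\Omega_L|}{L^{d-s}}
=-\frac{b(1-q)}4\int_\Omega\int_{\Omega^c}\frac{dy\,dx}{|x-y|^{d+s}} .
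\]
For periodic boundary conditions, $P_L^{\rm per}-pL^d=o(L^{d-s})$.
\end{theorem}

\noindent{\bf Remark} For cubes, the method of \cite{CL} together with (\ref{lip}) places $T_\Lambda/S_\Lambda$ between $-1/4-o(1)$ and $0$. The theorem shows that this ratio converges and that its limit is independent of the shape. The limit equals $-1/4$ exactly when $q=0$.

\begin{proof}
Let $r=\eps L$ with $\eps<1/4$, and let $p_r$ be the limiting pressure of the model truncated at diameter $r$. By tiling and (\ref{lip}), the truncated pressure of a cube of side $\ell$ differs from $p_r\ell^d$ by at most $C\ell^{d-1}\min(\ell,r)^{1-s}$. The same holds for $r=\infty$.

Partition $\Omega_L$ into maximal dyadic cubes. Those of side $\ell$ lie within $C\ell$ of the boundary, so there are at most $C(L/\ell)^{d-1}$ of them. Detaching the cubes and summing the errors gives
\begin{equation}\label{whitney}
|P_L(\Omega,\eps,0)-p_r|\Omega_L||\le C\eta L^{d-s},\qquad\eta=\eps^{1-s}\log(1/\eps).
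\end{equation}
Restore the pairs longer than $r$ by Lemma \ref{weak} and Theorem \ref{affine}. By (\ref{cut}), the sum of their variances over ordered pairs is $v_r|\Omega_L|-S_{\Omega_L}+O(\eta L^{d-s})$. Thus
\begin{equation}\label{expand}
P_{\Omega_L}=\Big(p_r+\frac{1-q}4v_r\Big)|\Omega_L|-\frac{1-q}4S_{\Omega_L}
+\big(O(\eta)+o(1)\big)L^{d-s}.
\end{equation}

To identify the first coefficient, apply Theorem \ref{affine} in the same way to a cube of side $kL$. All its boundary terms are $O((kL)^{d-s})$, with a constant independent of $k$. Dividing by the volume gives
\[
p-p_r-\frac{1-q}4v_r=\big(O(k^{-s})+o(1)\big)L^{-s}.
\]
Since $k$ is arbitrary, the left side is $o(L^{-s})$. Insert this in (\ref{expand}) and let $\eps\to0$. By (\ref{cut}) and Riemann summation, $S_{\Omega_L}/L^{d-s}$ converges to $b$ times the stated integral.

Finally, the row sums of $u^{\rm per}$ are $v_r+O(\eps^dL^{-s})$. Starting from (\ref{per}), we therefore obtain (\ref{expand}) for $P_L^{\rm per}$ without the term $S_{\Omega_L}$.
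\end{proof}

For Gaussian couplings we can control every even moment of the overlap.

\begin{lemma}\label{local}
Let all couplings be Gaussian.

(i) Let $|X|$ be even and $\eta>0$. There is a constant $C$ such that, for every system of defect $E$ on a cube $Q$ and every set $I$ of vectors $z$ with $X+z\subset Q$,
\[
\sum_{z\in I}|g(X+z)-g_\infty(X)|\le\eta|I|+CE .
\]

(ii) In a sequence of systems, let $B$ be cubes of diverging side, or sets $\Omega_L$. Suppose that $\qa{R_B^2}\to q$ and that, for every $X$ of even size, $\sum_{z:X+z\subset B}|g(X+z)-g_\infty(X)|=o(|B|)$. Then $|R_B|$ converges in law to $|R_\infty|$.
\end{lemma}

\begin{proof}
(i) We may assume $X\ne\emptyset$ and $\eta<1/2$. We shall approximate $g(X)$ by the mean of a local Lipschitz function of $K$, using a decoration transformation in the spirit of \cite{F}. By symmetry,
\[
\sum_{\alpha\in\{\pm1\}^X:\ \alpha_X=1}\log\cosh\Big(\kappa\sum_{x\in X}\alpha_x\sigma_x\Big)
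=\text{const}+c(\kappa)\sigma_X .
\]
As $\kappa\to0$, $c(\kappa)\sim2^{|X|-1}\kappa^{|X|}(\log\cosh)^{(|X|)}(0)$, and this derivative is not zero. Fix $\kappa$ so that $t=\tanh c(\kappa)$ satisfies $0<|t|\le\eta$.

Take a set $Y$ with one site $y_\alpha$ for each $\alpha$ in the sum. Choose $r$ beyond the range of the non-pair terms, with $|Y|v_r\le t^2$, and such that all pairs longer than $r$ have positive strength. Let $Y_1,\dots,Y_n$ be translates of $Y$ at distance more than $r$ from $X$ and from each other. Let $F_i$ consist of the non-zero terms of the model of diameter at most $r$ that meet $Y_i$, together with the pairs joining $X$ to $Y_i$. The $F_i$ are disjoint and have a size independent of $n$.

Let $j_i$ be the value of $J_{F_i}$ at which each pair $\{x,y_\alpha\}$ has $\lambda J=\kappa\alpha_x$ and the other couplings in $F_i$ vanish. Put
\[
G_i(j)=\Av(\omega_X\mid J_{F_i}=j),\qquad\Gamma_i(j)=\Av(\omega_X^2\mid J_{F_i}=j).
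\]
Assume for now that the terms meeting $X\cup Y_1\cup\dots\cup Y_n$ contribute at most $\delta$ to the defect. The small number $\delta>0$ is chosen after $n$. In particular all terms of the $F_i$ are present, and $G_i,\Gamma_i$ have Lipschitz constants independent of $n$ and of the system.

Suppose that the terms of $F_i$ had the strengths of the model and that no other term met $Y_i$. Summing over the spins in $Y_i$ would show that $\omega_X$ at $J_{F_i}=j_i$ equals $(\mu+t)/(1+t\mu)$, where $\mu$ is its value at $J_{F_i}=0$. The other terms meeting $Y_i$ have total variance at most $t^2+\delta$. By integration by parts, the derivatives of $G_i$ and $\Gamma_i$ in the variance of such a term are bounded by an absolute constant. For small $\delta$ it follows that
\[
G_i(j_i)-G_i(0)=t\big(1-\Gamma_i(0)\big)+O(t^2).
\]

The vectors $J_{F_i}$ are independent, so $\sum_i\Var\Gamma_i(J_{F_i})\le\Var\omega_X^2\le1$. If $|\Gamma_i(0)-g(X)|>\eta$, the Lipschitz bound forces $\Var\Gamma_i\ge c>0$, with $c$ independent of $n$. For large $n$ this happens for at most $\eta n$ indices. Therefore
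\[
g(X)=1-\frac1{nt}\sum_i\big(G_i(j_i)-G_i(0)\big)+O(\eta).
\]
By the Lipschitz bound again, $G_i(j_i)-G_i(0)$ is within $t^2$ of $\qa{\sigma_X\varphi_i(J_{F_i})}$, for a smooth compactly supported $\varphi_i$ independent of the system. Now $J_a=K_a\sigma_{X_a}$, and $\sigma$ is uniform and independent of $K$. We obtain a Lipschitz function $f$ of finitely many $K_a$ such that
\[
g(X)=\qa{f(K)}+O(\eta),
\]
with an absolute implied constant.

This formula holds in large reference tori. In the given system, its translate by $z$, with function $f_z$, holds for all but $CE$ vectors $z\in I$. Any sum $\sum\pm f_z$ over the remaining vectors has Lipschitz constant at most $C\sqrt{|I|}$. Compare a reference torus with the same torus in which $Q$ is detached and carries the given system. Their strengths satisfy $|\lambda-\lambda'|^2\le E$. By (\ref{transport}), the sum in (i) is at most $O(\eta)|I|+C\sqrt{|I|E}+CE$. Since $\eta$ is arbitrary, (i) follows.

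(ii) Cover all but a vanishing fraction of $B$ with disjoint cubes of a fixed side $k$, and choose one of them, $B'$, uniformly. The even moments of $R_{B'}$ are averages of $g(X)$ with $|X|$ even. So $|R_{B'}|$ converges in law to the absolute overlap of a cube of side $k$ in the reference limit. Let $q_k$ be the second moment of the latter. The average of $\qa{(R_{B'}-R_B)^2}$ over $B'$ tends to $q_k-q$. Let $k\to\infty$.
\end{proof}

\begin{corollary}
For Gaussian couplings and $0<s<1$, the absolute overlap of the whole volume converges in law to $|R_\infty|$. This holds with free boundary conditions in $\Omega_L$, for every regular $\Omega$, and with periodic boundary conditions.
\end{corollary}

\begin{proof}
The periodic system has defect $O(L^{d-s})=o(L^d)$. So does a cube of side $O(L)$ in which $\Omega_L$ is detached from its complement. Apply Corollary \ref{overlap} and Lemma \ref{local}.
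\end{proof}

\begin{theorem}\label{marginal}
In case (B), formula (\ref{main}) holds for cubes $\Lambda$ of side $L\to\infty$.
\end{theorem}

\noindent{\bf Remark} Here $S_\Lambda\sim2d\,b\,\kappa_{d-1}L^{d-1}\log L$, where $\kappa_{d-1}$ is the volume of the unit ball of $\mathbb R^{d-1}$. For $s>1$, (\ref{lip}) gives $T_\Lambda=O(L^{d-1})$. So for Gaussian couplings in $d\ge2$, Theorems \ref{surface} and \ref{marginal} cover every $s>0$ at which the correction exceeds the size of the surface.

\begin{proof}
Write $P_L,S_L,T_L$ for the quantities of a cube of side $L$. Divide a cube $Q$ of side $2L$ into $2^d$ cells of side $L$. Multiply by $t\in[0,1]$ the variance of each term that meets several cells. The pairs among these terms have total variance
\[
V_L=\tfrac12(2^dS_L-S_{2L})\asymp L^{d-1}\log L
\]
at $t=1$, while the other such terms contribute $O(L^{d-1})$.

Let $\delta(x)$ be the distance from $x$ to the complement of its cell, and put $z_0=\exp\sqrt{\log L}$. For each power of two $z\in[z_0,L/8]$, the layer $\{z\le\delta(x)<2z\}$ has volume of order $L^{d-1}z$. Fill all but a fraction $O(z^{-1/4})$ of it with a family $\mathcal B_z$ of disjoint cubes of side $\lfloor z^{3/4}\rfloor$. Fill also at least half of each cell with disjoint cubes of side $\lfloor L/\log^2L\rfloor$, and call this family $\mathcal B_*$.

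For every $B\in\bigcup_z\mathcal B_z$ and $B_*\in\mathcal B_*$, add an independent perturbation (\ref{pert}) for the two sets $B,B_*$, with $\gamma^2=\log L$. Since $d\ge2$,
\[
\sum_z|\mathcal B_z|\le CL^{d-1}\sum_zz^{1-3d/4}\le CL^{d-1}z_0^{-1/2}.
\]
Also $|\mathcal B_*|=O(\log^{2d}L)$. So the perturbations change the pressure by $o(L^{d-1})$, and the defect is $E=O(L^{d-1}\log L)$.

The ratio $E\ell/V$ in Lemma \ref{norm} is $O(z^{-1/4}\log L)$ for $\mathcal B_z$ and $O(1/\log L)$ for $\mathcal B_*$. It tends to zero uniformly, and so does $E/V$. Apply Lemmas \ref{norm} and \ref{local}, together with Markov's inequality. Uniformly in $t$ and $z$, all but a vanishing fraction of the cubes of each family have $|R_B|$ within $o(1)$ of $|R_\infty|$ in the L\'evy metric. Call these cubes good, and fix a good $B_*$. Lemma \ref{sync}, applied to arbitrary sequences of good $B$ and of $t$, gives $\qa{(R_B-R_{B_*})^2}\to0$. Hence
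\begin{equation}\label{good}
\qa{R_BR_{B'}}\to q
\end{equation}
uniformly over $t$ and over good $B,B'\in\bigcup_z\mathcal B_z$.

The pairs joining $x$ to other cells have total variance at most $C/\delta(x)$. So the pairs between cells with an endpoint outside the good cubes of $\bigcup_z\mathcal B_z$ have total variance $o(V_L)$. If $B\in\mathcal B_z$ and $B'\in\mathcal B_{z'}$ lie in different cells, their distance is at least $\max(z,z')$. Thus $\lambda_{xy}^2$ is constant on $B\times B'$ up to a factor $1+o(1)$. By (\ref{good}), the derivative of the pressure in $t$ is $\frac12(1-q+o(1))V_L$. Integrating and removing the perturbations gives
\[
P_{2L}-2^dP_L=\frac{1-q+o(1)}4\,(2^dS_L-S_{2L}).
\]
Insert this in
\[
T_L=-\sum_{j\ge0}2^{-d(j+1)}\big(P_{2^{j+1}L}-2^dP_{2^jL}\big).
\]
The non-negative terms $2^{-d(j+1)}(2^dS_{2^jL}-S_{2^{j+1}L})$ sum to $S_L$, which proves (\ref{main}).
\end{proof}

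\section{Other Inequalities}

Contucci and Lebowitz also asked whether $\Av\omega_A\ge0$ when symmetric random interactions are added to a ferromagnet. A related positive result in one dimension is in \cite{CU}. In general the answer is negative, already for four spins. Let $\mu>0$, let $J,J'$ be independent and symmetric with no atom at zero, and put
\[
-U=\mu(\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_4)
+\lambda(J\sigma_1\sigma_3+J'\sigma_2\sigma_4).
\]
Let $a,a'$ be the signs of $J,J'$. As $\lambda\to\infty$, the Gibbs state concentrates on $\sigma_3=a\sigma_1$, $\sigma_4=a'\sigma_2$. Hence $\omega_{\{1,4\}}\to a'\tanh\big(\mu(1+a+aa')\big)$. Averaging over the four choices of signs gives
\[
\lim_{\lambda\to\infty}\Av\omega_{\{1,4\}}=\frac{\tanh3\mu-3\tanh\mu}4<0 ,
\]
by strict concavity of $\tanh$ on $[0,\infty)$. By continuity, the sign persists at large finite $\lambda$ under small changes of the interactions. So the inequality fails even for independent Gaussian pair interactions whose means and variances are all positive.

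The proofs of (\ref{main}) use the fact that $S_\Lambda$ is carried by bonds of diverging length. They do not give the existence of the surface pressure for $s>1$ or for nearest neighbors. Nor do they cover $\pm1$ couplings, to which Lemma \ref{fluct} does not apply.

\end{document}
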